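# Individual Strings and Sequences at the Critical Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lutz proved that the constructive dimension of a sequence is determined by the dimensions, or equivalently the Kolmogorov complexities, of its prefixes. His theorem locates the exponent $s$ at which constructive $s$-supergales begin to succeed, but does not say what happens at that exponent. Later refinements in terms of Kolmogorov complexity leave a logarithmic gap.

We remove the gap. For every computable positive weight $h$ on strings, a constructive $h$-supergale succeeds on a sequence $S$ if and only if $h(w)^{-1}\sum_{v\sqsupseteq w}2^{-K(v)}$ is unbounded on the prefixes $w$ of $S$, and this happens if and only if a constructive $h$-gale succeeds on $S$. Gales and supergales are also shown to be interchangeable, with no loss in the exponent, over every computable probability measure. This answers a question of Fenner.

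Two further theorems mark the limits of this characterization for computable $0<s<1$. For strong success, gales are weaker than supergales, and we determine the loss. For ordinary success, the sum cannot be replaced by monotone complexity: there is a sequence on which a constructive $s$-gale succeeds although $Km(S[0..n-1])-sn\to\infty$.

**Keywords**: constructive dimension, gales, Hausdorff measure, Kolmogorov complexity, monotone complexity, partial randomness, supergales, termgales.

## 1 Introduction

The theory of individual random sequences rests on a series of exact equivalences. A sequence fails to be random in the sense of Martin-Löf precisely when a constructive martingale succeeds on it, and precisely when a constructive supermartingale does. The same sequences are those whose prefixes can be compressed by unboundedly many bits, whether compression is measured by the prefix-free Kolmogorov complexity $K$ or by the monotone complexity $Km$. These theorems of Schnorr, Levin, and Chaitin (see [5, 18]) have no error terms.

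Lutz [14] extended this theory from Lebesgue measure to Hausdorff dimension. He defined the dimension $\dim(S)$ of a sequence $S$ as the infimum of the exponents $s$ for which a constructive $s$-supergale succeeds on $S$. He also used betting strategies called termgales to define a dimension $\dim(w)$ for each string $w$. His main theorem says that

$$\dim(S)=\liminf_{n\to\infty}\dim(S[0..n-1]),\qquad |w|\dim(w)=K(w)+O(1).\tag{1.1}$$

In particular, as first proved by Mayordomo [15],

$$\dim(S)=\liminf_{n\to\infty}\frac{K(S[0..n-1])}{n}.\tag{1.2}$$

The second half of (1.1) is as precise as it can be, but the first half is not. Its proof turns an $s$-supergale into a termgale with a larger exponent. It therefore cannot decide whether a constructive $s$-supergale succeeds on $S$ when $s=\dim(S)$. This question is the effective counterpart of asking for a Hausdorff *measure* rather than a Hausdorff dimension, and for $s=1$ it is the question whether $S$ is random.

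The sharpest answer in terms of $K$ that we know of is that of Higuchi, Hudelson, Simpson, and Yokoyama [12], which refines work in [2, 17]. For computable $s\in(0,1)$ and every $\epsilon>0$, the condition

$$\sup_n\,[\,sn-K(S[0..n-1])\,]=\infty\tag{1.3}$$

is sufficient for success, and the same condition with $sn+(1+\epsilon)\log n$ in place of $sn$ is necessary. Reimann and Stephan [17] showed that (1.3) itself is not necessary.

A similar loss occurs when supergales are replaced by gales, which are not allowed to discard capital. Hitchcock [13] and Fenner [7] showed that a constructive $s$-supergale can be simulated by a constructive $s'$-gale for computable $s'>s$. Fenner allowed nonuniform measures that satisfy a balance condition, and asked whether this condition can be removed.

This paper eliminates both losses. Our main theorem (Theorem 4.2) says that for every computable $s$ and every sequence $S$, the following are equivalent: a constructive $s$-supergale succeeds on $S$; a constructive $s$-gale succeeds on $S$; and

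$$\sup_{w\sqsubseteq S}\ 2^{s|w|}\sum_{v\sqsupseteq w}2^{-|v|\dim(v)}=\infty.\tag{1.4}$$

Thus the dimensions of strings determine the behavior of a sequence even at its critical exponent, provided that the extensions of each prefix are counted along with the prefix itself. The theorem remains true when $2^{-s|w|}$ is replaced by any computable positive function of $w$, and it comes from a quantitative statement about finite strings (Theorem 4.1). The formulas for $\dim(S)$ in (1.1) and (1.2) follow from it. The same method answers Fenner's question for all computable measures, with $s'=s$ (Corollary 4.3).

We then show that two natural strengthenings fail for every computable $s\in(0,1)$. First, gales cannot replace supergales when capital is required to tend to infinity. For regular functions $g$, a supergale's margin of $2^{g(n)}$ guarantees such success by a gale if and only if

$$\sum_n2^{-g(n)}<\infty\tag{1.5}$$

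(Theorem 5.2). Second, one might hope to repair (1.3) by using $Km$, which is the smallest of the usual prefix-free, process, and monotone description lengths and which works for $s=1$. We construct a sequence on which a constructive $s$-gale succeeds while

$$\lim_{n\to\infty}\,[\,Km(S[0..n-1])-sn\,]=\infty\tag{1.6}$$

(Theorem 6.6). This strengthens the separation of Reimann and Stephan.

Related work, and the origins of the techniques that we use, are discussed further at the ends of sections 4, 5, and 6.

## 2 Preliminaries

Strings and sequences are binary, logarithms are base 2, and $\lambda$ is the empty string. We write $v\sqsubseteq w$ if $v$ is a prefix of the string or sequence $w$, and $v\sqsubset w$ if it is a proper prefix. The cylinder $\mathbf C_w$ is the set of sequences that extend $w$, and $\mu$ is the uniform probability measure on the Cantor space $\mathbf C$. A *prefix set* is a set of pairwise incomparable strings. A real-valued function is *constructive* if it is lower semicomputable. We abbreviate "computably enumerable" to "c.e."

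**Definition.** A *supermeasure* is a function $\psi:\{0,1\}^*\to[0,\infty)$ with $\psi(w)\ge\psi(w0)+\psi(w1)$ for all $w$. It is a *measure* if equality always holds.

We identify a measure $\psi$ with the Borel measure that gives $\mathbf C_w$ the mass $\psi(w)$. Every supermeasure satisfies Kraft's inequality: $\sum_{w\in B}\psi(w)\le\psi(\lambda)$ for each prefix set $B$.

**Notation.** For summable $p:\{0,1\}^*\to[0,\infty)$, let

$$\widehat p(w)=\sum_{v\sqsupseteq w}p(v).$$

Then $\widehat p$ is a supermeasure, and it is constructive if $p$ is. Let $\mathbf m(w)=2^{-K(w)}$. We identify natural numbers with strings, so that $K(k)\le2\log(k+1)+O(1)$.

We use the following two known theorems.

**Theorem 2.1.** (Levin, Chaitin; see [18])

1. *The function $\mathbf m$ is constructive and has sum at most 1. For every constructive summable $p\ge0$ there is an $\alpha>0$ with $\mathbf m\ge\alpha p$.*
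2. *There is a constructive supermeasure $\mathbf M$ with $\mathbf M(\lambda)\le1$ such that for every constructive supermeasure $\psi$ there is an $\alpha>0$ with $\mathbf M\ge\alpha\psi$.*

**Theorem 2.2.** (Lutz [14]) *There is a constant $c$ such that $\big|K(w)-|w|\dim(w)\big|\le c$ for all strings $w$.*

Theorem 2.2 is all that we need to know about the dimensions of strings.

## 3 Gales and Covers

In this section we define gales relative to an arbitrary weight and prove the covering lemma behind the main theorem.

**Definition.** Let $h,d:\{0,1\}^*\to[0,\infty)$.

1. $d$ is an *$h$-supergale* if the product $dh$ is a supermeasure, and an *$h$-gale* if $dh$ is a measure.
2. If $h(w)=\nu(w)^s$ for a probability measure $\nu$, we speak of *$\nu$-$s$-supergales* and *$\nu$-$s$-gales*. We omit $\nu$ when $\nu=\mu$.
3. $d$ *succeeds* on $S$, written $S\in S^\infty[d]$, if $\sup_{w\sqsubseteq S}d(w)=\infty$. It *succeeds strongly* on $S$ if $\lim_nd(S[0..n-1])=\infty$.
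4. $h$ is a *weight* if it is computable and strictly positive.

Weights include all computable gauge functions of $2^{-|w|}$. No monotonicity or convexity is assumed.

**Notation.** Let $\Psi$ be the measure obtained by spreading the mass $\mathbf m(v)$ uniformly over $\mathbf C_v$ for each $v$. That is,

$$\Psi(w)=\widehat{\mathbf m}(w)+\sum_{v\sqsubset w}2^{|v|-|w|}\,\mathbf m(v).$$

For a weight $h$, let $\mathbf d_h=\mathbf M/h$ and $\mathbf e_h=\Psi/h$. When $h(w)=2^{-s|w|}$ we write $\mathbf d^{(s)}$ and $\mathbf e^{(s)}$.

The following is immediate from Theorem 2.1.

**Observation 3.1.** *Let $h$ be a weight. Then $\mathbf d_h$ is a constructive $h$-supergale that dominates every constructive $h$-supergale up to a constant factor, and $\mathbf e_h$ is a constructive $h$-gale with $\mathbf e_h\ge\widehat{\mathbf m}/h$.*

**Definition.** A *cover* of $A\subseteq\{0,1\}^*$ is a set $B$ of strings that contains a prefix of each element of $A$. Writing $h(B)=\sum_{b\in B}h(b)$, the *$h$-content* of $A$ is

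$$h^*(A)=\inf\{h(B)\mid B\text{ is a cover of }A\}.$$

Content is subadditive. An optimal cover of a c.e. set cannot in general be enumerated. The next lemma shows that mass can nevertheless be placed irrevocably, as the set is enumerated, at essentially the optimal cost.

**Lemma 3.2.** *Let $h\ge0$ be computable, and let $A$ be a c.e. set such that $h$ is positive on all prefixes of elements of $A$. There is a constructive $p\ge0$, obtained uniformly from an enumeration of $A$ and vanishing outside $A$, with the following properties.*

1. $\sum_vp(v)\le2h^*(A)$.
2. *Every $a\in A$ has a prefix $v$ with $\widehat p(v)\ge h(v)$.*

*Proof.* For each prefix $v$ of an element of $A$ we can compute a rational $q(v)\in[h(v),2h(v)]$ that depends only on $v$. Start with $p=0$. When $a$ is enumerated into $A$, increase $p(a)$ by

$$\min_{v\sqsubseteq a}\,\big(q(v)-\widehat p(v)\big),$$

using the current values of $\widehat p$.

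This step changes $\widehat p$ only on the prefixes of $a$, and it preserves the inequalities $\widehat p(v)\le q(v)$ there. Hence the increments are nonnegative, and in the limit $\widehat p\le2h$ everywhere. After the step, a prefix $v$ that attains the minimum has $\widehat p(v)=q(v)\ge h(v)$, which proves 2.

If $B$ is any cover of $A$, then every string at which $p$ is positive extends an element of $B$. Therefore

$$\sum_vp(v)\le\sum_{b\in B}\widehat p(b)\le2h(B),$$

which proves 1. □

**Lemma 3.3.** *Let $h$ be a weight, and let $A_0,A_1,\ldots$ be uniformly c.e. sets with $h^*(A_k)=O(2^{-k})$. There is an $\alpha>0$ such that, for all $k$, every $a\in A_k$ has a prefix $v$ with*

$$\widehat{\mathbf m}(v)\ge\alpha\,2^{k-K(k)}h(v).$$

*Proof.* Apply Lemma 3.2 to $A_k$ to obtain $p_k$. The function $p=\sum_k\mathbf m(k)2^kp_k$ is constructive and summable. So $\mathbf m\ge\alpha p$ for some $\alpha>0$, and then $\widehat{\mathbf m}\ge\alpha2^{k-K(k)}\widehat p_k$ for all $k$. □

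## 4 Exact Dimensions of Strings and Sequences

We begin with finite strings. We compare the greatest capital attained along a string by the optimal supergale with a quantity defined from $K$ alone.

**Notation.** For a weight $h$ and a string $w$, let

$$\Delta_h(w)=\max_{v\sqsubseteq w}\log\mathbf d_h(v),\qquad \Gamma_h(w)=\max_{v\sqsubseteq w}\log\frac{\sum_{x\sqsupseteq v}2^{-K(x)}}{h(v)}.$$

**Theorem 4.1.** *For every weight $h$ there is a constant $c$ such that for all strings $w$ and all natural numbers $k<\Delta_h(w)$,*

$$k-K(k)-c\ \le\ \Gamma_h(w)\ \le\ \Delta_h(w)+c.$$

*Proof.* The upper bound holds because $\widehat{\mathbf m}$ is a constructive supermeasure.

For the lower bound, let $A_k=\{a\mid\mathbf M(a)>2^kh(a)\}$. These sets are uniformly c.e. The minimal elements of $A_k$ form a prefix set that covers $A_k$, so Kraft's inequality gives $h^*(A_k)\le2^{-k}$. If $\Delta_h(w)>k$, then some prefix of $w$ is in $A_k$, and Lemma 3.3 gives $\Gamma_h(w)\ge k-K(k)+\log\alpha$. □

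The error term $K(k)$ is logarithmic in $k$ and does not depend on the length of $w$. This is what allows us to pass to sequences without loss.

**Theorem 4.2.** *For every weight $h$ and every $S\in\mathbf C$, the following conditions are equivalent.*

1. *Some constructive $h$-supergale succeeds on $S$.*
2. *Some constructive $h$-gale succeeds on $S$.*
3. *The $h$-gale $\mathbf e_h$ succeeds on $S$.*
4. $\displaystyle\sup_{w\sqsubseteq S}\frac1{h(w)}\sum_{v\sqsupseteq w}2^{-K(v)}=\infty.$
5. $\displaystyle\sup_{w\sqsubseteq S}\frac1{h(w)}\sum_{v\sqsupseteq w}2^{-|v|\dim(v)}=\infty.$

*Proof.* Assume 1. By Observation 3.1, $\Delta_h$ is unbounded on the prefixes of $S$. Since $k-K(k)\to\infty$, Theorem 4.1 shows that $\Gamma_h$ is unbounded on them as well, which is 4. Condition 4 implies 3 by Observation 3.1, and clearly 3 implies 2 and 2 implies 1. Conditions 4 and 5 are equivalent by Theorem 2.2. □

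To recover Lutz's theorem, note that $\widehat{\mathbf m}(w)/(|w|+1)^2$ is constructive and summable. Hence there is a constant $C$ with

$$2^{-K(w)}\le\widehat{\mathbf m}(w)\le C(|w|+1)^2\,2^{-K(w)}$$

for all $w$. So for $h(w)=2^{-s|w|}$, condition 4 holds when $s$ is above the right-hand side of (1.2) and fails when $s$ is below it. This gives (1.2), and by Theorem 2.2 the first half of (1.1).

On unterminated strings, the optimal termgale of [14] has the values $2^{s|w|}\widehat{\mathbf m}(w)$. Theorem 4.2 thus says that this termgale succeeds on exactly the same sequences as the optimal supergale with the same computable exponent.

We next treat arbitrary computable probability measures. These may vanish on cylinders, so a little more care is needed.

**Corollary 4.3.** *Let $\nu$ be a computable probability measure and let $s>0$ be computable. For every constructive $\nu$-$s$-supergale $d$ there is a constructive $\nu$-$s$-gale $d'$ with $S^\infty[d]\subseteq S^\infty[d']$.*

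*Proof.* Let $h=\nu^s$. The sets $A_k=\{w\mid\nu(w)>0\text{ and }d(w)>4^k\}$ are uniformly c.e., and $h^*(A_k)\le4^{-k}d(\lambda)$ by Kraft's inequality. Apply Lemma 3.2 to $A_k$ to obtain $p_k$, and let $p=\sum_k2^kp_k$. Then $p$ is constructive and summable, and it vanishes wherever $\nu$ does. The measure

$$\psi(w)=\sum_{\nu(v)>0}p(v)\,\nu(\mathbf C_w\mid\mathbf C_v)$$

is constructive, is at least $\widehat p$, and vanishes wherever $\nu$ does.

Let $d_1(w)=\psi(w)/h(w)$ if $\nu(w)>0$, and let $d_1(w)=0$ otherwise. Since the condition $\nu(w)>0$ is c.e., $d_1$ is a constructive $\nu$-$s$-gale. Every element of $A_k$ has a prefix at which $d_1\ge2^k$. So $d_1$ succeeds on every $S\in S^\infty[d]$ that has no $\nu$-null prefix.

It now suffices to find a constructive $\nu$-$s$-gale $d_2$ that succeeds on every sequence with a $\nu$-null prefix. For each string $u$, define

$$f_u(w)=\frac{h(u)\,\nu(\mathbf C_w\mid\mathbf C_u)}{h(w)}$$

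when $\nu(u)$ and $\nu(w)$ are both positive. In the remaining cases, let $f_u(w)$ be 1 if $w=u$ and 0 otherwise. The $f_u$ are uniformly constructive $\nu$-$s$-gales with $f_u(u)=1$.

Let $d_2=\sum2^{|u|}f_u$, where the sum is over the c.e. set of $u$ with $h(u)<8^{-|u|}$. The value $d_2(w)$ is at most $2/h(w)$ if $\nu(w)>0$, and it is exactly $2^{|w|}$ if $\nu(w)=0$. Thus $d_2$ is as required, and we take $d'=d_1+d_2$. □

We close this section with some comments on earlier work. Fenner [7] proved the conclusion of Corollary 4.3 with a larger computable exponent for $d'$, assuming that $0<\nu(w)\le C\alpha^{|w|}$ for some $\alpha<1$. Hitchcock [13] proved the case $\nu=\mu$. Since a $\nu$-$s$-supergale is also a $\nu$-$s'$-supergale for $s'>s$, the corollary contains both results.

Lutz [14] asked whether there are optimal constructive gales. In the sense of multiplicative domination there are none, by a theorem of Downey, Griffiths, and LaForte [6] on martingales. Theorem 4.2 shows that there are gales with the largest possible success sets, and that the single measure $\Psi$ supplies them for all weights.

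Sequences that fail condition 1 are called *strongly $f$-random*, where $f=\log(1/h)$. They have been characterized by tests and by the a priori complexity $\log(1/\mathbf M)$ [2, 12, 16], and Staiger [19] based a theory of exact constructive dimension on supermartingales. The weaker notion given by the failure of (1.3) is due to Tadaki [20]. For general $f$, the comparison with $K$ in [12] loses a term $\phi(f)$ with $\sum_n2^{-\phi(n)}<\infty$. A priori complexity is the logarithm of the optimal supergale, up to sign and normalization. What Theorem 4.2 adds is that the discrete quantity $K$, and gales, already suffice.

The use of $\widehat{\mathbf m}$ for gambling goes back to Cover [3]. Lemma 3.2 is an online form of Frostman's lemma [8]. Effective versions of that lemma, and the relation of content to strong randomness, appear in [16, 12].

## 5 Strong Success

Theorem 4.2 does not come from a pointwise comparison of $\mathbf e_h$ with $\mathbf d_h$. In this section we determine the best such comparison, and show that its loss cannot be avoided for strong success.

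Fix a computable $s\in(0,1)$ and a computable nondecreasing $g:\mathbb N\to[0,\infty)$ with $g(n+1)-g(n)\to0$. Let $f(n)=sn-g(n)$.

**Lemma 5.1.** *Assume that $\sum_n2^{-g(n)}=\infty$. Let $d$ be a constructive $s$-gale, $w$ a string, and $e$ a positive integer. There are an integer $a>|w|$ and a string $x\sqsupseteq w0^{a-|w|}$ such that*

1. *$d(x)\le1/e$, and*
2. *$\mathbf M(v)\ge e\,2^{-f(|v|)}$ for all $v\sqsubseteq x0^\infty$ with $|v|\ge a$.*

*Proof.* Let $\psi(v)=2^{-s|v|}d(v)$, which is a constructive measure. Fix an integer $j\ge4/\min(s,1-s)$, and fix $a_0>|w|$ such that $g(n+j)-g(n)\le1$ for all $n\ge a_0$. Uniformly in $a\ge a_0$, we enumerate a tree $T_a$.

Let $n_r=a+rj$. Compute integers $B_r$ with $B_0=0$ and $|B_r-(f(n_r)-f(a))|\le1$. The differences $b_r=B_{r+1}-B_r$ lie in $[sj-3,\,sj+2]$, so $1\le b_r\le j-1$. Also compute rationals $\tau_r$ with

$$2^{-sn_r}/(2e)\le\tau_r\le2^{-sn_r}/e.$$

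Round $r$ begins with a set $L_r$ of $2^{B_r}$ strings of length $n_r$. Each $x\in L_r$ carries a nonnegative rational *value*, which is either 0 or less than $\psi(x)$. Initially $L_0=\{w0^{a-|w|}\}$, with value 0. The round has three steps.

(i) For each $x\in L_r$, begin enumerating all prefixes of $x0^\infty$ into $T_a$.

(ii) Wait until $\psi(x)>\tau_r$ has been verified for all $x\in L_r$. Then raise each value that is below $\tau_r$ to $\tau_r$. Let $I_r$ be the total increase.

(iii) For each $x\in L_r$, divide the value of $x$ among the strings $xy$ with $y\in\{0,1\}^j$, so that each share is a nonnegative rational that is 0 or less than $\psi(xy)$. A search finds such a division, because $\psi$ is a constructive *measure* and the value of $x$ is less than $\psi(x)$. Put $x0^j$ into $L_{r+1}$. Of the other strings $xy$, put the $2^{b_r}-1$ with the smallest values into $L_{r+1}$ and call them *new*. Discard the rest. Let $W_r$ be the total value discarded in this round.

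We claim that some round waits forever in step (ii). Suppose not. The strings discarded through round $r$, together with $L_{r+1}$, form a prefix set whose total value is $I_0+\cdots+I_r$. Hence $\sum_rI_r$ and $\sum_rW_r$ are at most $\psi(\lambda)$.

Each $x\in L_r$ has $2^j-2^{b_r}\ge2^{b_r}$ discarded extensions, and none of these has a smaller value than a new extension of $x$. So the new strings of $L_{r+1}$ have total value at most $W_r$. They make up at least half of $L_{r+1}$, and each has value at least $\tau_{r+1}$ after the next step (ii). Therefore

$$\tfrac12|L_{r+1}|\,\tau_{r+1}\le W_r+I_{r+1},$$

so $\sum_r|L_r|\tau_r<\infty$. On the other hand,

$$|L_r|\,\tau_r\ge\frac{2^{-f(a)}}{4e}\,2^{-g(n_r)},$$

and $\sum_r2^{-g(n_r)}=\infty$ because $g$ is nondecreasing. This contradiction proves the claim.

In the round $r$ that waits forever, some $x_a\in L_r$ has $\psi(x_a)\le\tau_r$. Then $d(x_a)\le1/e$, and all prefixes of $x_a0^\infty$ are in $T_a$.

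It remains to bound $\mathbf M$ on $T_a$. For a string $v$, let $r$ be least with $n_r\ge|v|$, and set

$$\rho_a(v)=2^{-B_r}\cdot\big|\{u\in T_a\mid v\sqsubseteq u,\ |u|=n_r\}\big|.$$

Every string of length $n_r$ in $T_a$ has at most $2^{b_r}$ extensions of length $n_{r+1}$ in $T_a$. So the $\rho_a$ are uniformly constructive supermeasures with $\rho_a(\lambda)=1$, and there is an $\alpha>0$ with $\mathbf M\ge\alpha a^{-2}\rho_a$ for all $a\ge a_0$.

If $v\in T_a$ and $|v|\ge a$, then $\rho_a(v)\ge2^{-B_r}$ and $f(n_r)\le f(|v|)+j$. Hence

$$\mathbf M(v)\ge\alpha a^{-2}2^{f(a)-j-1}\cdot2^{-f(|v|)}.$$

Since $g(n)=o(n)$, the coefficient of $2^{-f(|v|)}$ exceeds $e$ for all large $a$. Choose such an $a$ and let $x=x_a$. □

**Theorem 5.2.**

1. *If $\sum_n2^{-g(n)}<\infty$, then there is an $\alpha>0$ with $\mathbf e^{(s)}(w)\ge\alpha2^{-g(|w|)}\mathbf d^{(s)}(w)$ for all $w$.*
2. *If $\sum_n2^{-g(n)}=\infty$, then there is a sequence $S$ such that*

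$$\lim_{n\to\infty}\frac{\mathbf d^{(s)}(S[0..n-1])}{2^{g(n)}}=\infty,$$

*while $\liminf_nd(S[0..n-1])=0$ for every constructive $s$-gale $d$.*

*Proof.* For 1, the function $2^{-g(|w|)}\mathbf M(w)$ is constructive and summable. It is therefore at most a constant multiple of $\mathbf m$, and $\mathbf m\le\Psi$.

For 2, let $d_1,d_2,\ldots$ list every constructive $s$-gale infinitely often, and let $w_0=\lambda$. For $e\ge1$, apply Lemma 5.1 to $d_e$, $w_{e-1}$, and $e$, and call the resulting integer and string $a_e$ and $w_e$. Let $S$ be the limit of the $w_e$.

We have $d_e(w_e)\le1/e$, which gives the claim about gales. If $a_e\le n\le a_{e+1}$, then $S[0..n-1]\sqsubseteq w_e0^\infty$, so $\mathbf d^{(s)}(S[0..n-1])\ge e\,2^{g(n)}$. □

Taking $g(n)=\log(n+1)$, we obtain a sequence on which the capital of a constructive $s$-supergale grows faster than $n$, yet no constructive $s$-gale succeeds strongly.

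Strong success was introduced by Athreya, Hitchcock, Lutz, and Mayordomo [1], who used it to characterize packing dimension and to define constructive strong dimension. Part 1 is the standard summation over lengths, and it shows that the difference between gales and supergales does not affect that dimension. Part 2 shows that the summation cannot be improved. The choice of lightly weighted extensions in Lemma 5.1 is the usual way to diagonalize against a martingale. The paths $x0^\infty$ are added so that the supergale keeps winning while the construction waits.

## 6 Exact Dimension and Monotone Complexity

A *monotone machine* is a c.e. set $U$ of pairs of strings $(\pi,v)$ such that pairs with comparable first components have comparable second components. Fix an optimal such $U$. The *monotone complexity* $Km(v)$ is the least $|\pi|$ such that $(\pi,v')\in U$ for some $v'\sqsupseteq v$. In this section we show that $Km$ does not characterize the success of $s$-gales for $s<1$.

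Fix a computable $s\in(0,1)$. Our algorithms compare only numbers in the field $\mathbb Q(2^s)$, and such comparisons are decidable. (If $2^s$ is algebraic, use algebraic arithmetic. Otherwise, test equality symbolically and find signs by approximation.)

**Notation.** Let $U_t$ be the finite part of $U$ enumerated by stage $t$.

1. $V_t(v)$ is the union of the cylinders $\mathbf C_\pi$ such that $(\pi,v')\in U_t$ for some $v'\sqsupseteq v$.
2. $O_t(v)$ is the union of the sets $V_t(u)$ for $u$ incomparable with $v$.
3. A *precision* is a number $\epsilon=2^{-i}$ with $i\in\mathbb N$. An *$\epsilon$-cell* is a cylinder of measure $\epsilon$. The set $N_\epsilon(Y)$ is the union of the $\epsilon$-cells that meet $Y$.

The sets $V_t(v)$ and $O_t(v)$ increase with $t$, and $V_t(v)\cap O_{t'}(v)=\emptyset$ for all $t,t'$. If $u\sqsubseteq v$, then $V_t(v)\subseteq V_t(u)$ and $O_t(u)\subseteq O_t(v)$.

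For a string $w$ and $l\in\mathbb N$, let

$$X(w,l)=\{S\in\mathbf C_w\mid Km(v)>s|v|+l\text{ whenever }w\sqsubseteq v\sqsubseteq S\}.$$

Until the end of Lemma 6.5, we fix $w$ and $l$ and let $h(v)=2^{-l-s|v|}$. Content means $h$-content. A string $v\sqsupseteq w$ is *compressed* at stage $t$ if $U_t$ witnesses that $Km(v)\le s|v|+l$. In that case $V_t(v)$ contains a cylinder of measure at least $h(v)$. A string $x\sqsupseteq w$ is *viable* if $\mu(X(w,l)\cap\mathbf C_x)>0$.

Our goal is to enumerate a set of very small content that contains a viable string. We do this by showing that a machine that compresses almost everything above the enumerated strings must use far more program space than their content. Fix a positive integer $N$, the ratio that we aim for, and let $c=1/(8N)$.

**Definition.** A *routine* is an algorithm together with a computable function $\delta$ whose values are precisions $\delta(n,\epsilon)\le\epsilon$. A *call* of the routine is given a string $z\sqsupseteq w$, a precision $\epsilon$, and a starting stage $t_0$. It watches the enumeration of $U$ and issues *requests*, which are extensions of $z$. It may *return* at a stage $t_1\ge t_0$ with a *price* $p$. If it returns, its *region* is

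$$G=N_\epsilon(V_{t_1}(z))-N_{\delta(|z|,\epsilon)}(O_{t_0}(z)),$$

and its *gain* is $\mu(G)+\mu(V_{t_1}(z))$. The call is *spoiled* if a proper prefix of $z$ is compressed at stage $t_1$.

**Definition.** For $k,b>0$, a *$(k,b)$-routine* is a routine whose calls all satisfy the following conditions.

(R1) The set of requests has content at most $2c\,h(z)$.

(R2) If the call does not return, then one of its requests is viable.

(R3) If the call returns, then $b\,h(z)\le p\le2c\,h(z)$ and the set of requests has content at most $p$. Unless the call is spoiled, its gain is at least $kp$.

We combine calls as follows. A *chain* of at most $m$ calls with precision $\epsilon$ consists of calls on distinct strings $z_1,z_2,\ldots$ of a common length $n$, each begun at the stage when its predecessor returns. The $i$th call has precision $\epsilon_i$, where $\epsilon_m=\epsilon$ and $\epsilon_{i-1}=\delta(n,\epsilon_i)$. The strings may be chosen adaptively. The *fine precision* of the chain is $\epsilon_0$.

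**Observation 6.1.** *Suppose that the calls of such a chain are on extensions of $z$ and take place between stages $t_0$ and $t_1$. Then their regions are pairwise disjoint subsets of $N_\epsilon(V_{t_1}(z))-N_{\epsilon_0}(O_{t_0}(z))$, and the sets $V_{t_1}(z_i)$ are pairwise disjoint subsets of $V_{t_1}(z)$.*

*Proof.* Let $i<i'$, and let $t$ be the stage at which call $i'$ begins. Since $\epsilon_i\le\epsilon_{i'-1}$, the region of call $i$ lies in $N_{\epsilon_i}(V_t(z_i))\subseteq N_{\epsilon_{i'-1}}(O_t(z_{i'}))$. This set is excluded from the region of call $i'$. The other assertions follow from the basic properties of $V$ and $O$. □

Each composite routine below runs one chain and issues the requests of the calls in that chain. Its value $\delta(|z|,\epsilon)$ is the fine precision of the chain. Since a chain has boundedly many calls, (R2) is inherited.

**Lemma 6.2.** *There is a $(\frac12,c)$-routine.*

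*Proof.* Let $\delta(n,\epsilon)=\epsilon$. Request the shortest string $x$ of the form $z0^e$ with $h(x)\le2c\,h(z)$, and note that $h(x)>c\,h(z)$. Wait until the cylinders of compressed strings cover at least half of $\mathbf C_x$. Then return with price $h(x)$. If this never happens, then $x$ is viable.

Suppose that the call returns and is not spoiled. If some $u$ with $z\sqsubseteq u\sqsubseteq x$ is compressed, then $\mu(V_{t_1}(z))\ge h(u)\ge h(x)$. Otherwise the minimal compressed extensions $y$ of $x$ cover at least half of $\mathbf C_x$, and

$$\mu(V_{t_1}(z))\ge\sum_yh(y)\ge h(x)\sum_y2^{|x|-|y|}\ge\tfrac12h(x).$$

In both cases the gain is at least half the price. □

The next lemma restores the lower bound on prices. It uses the assumption $s<1$.

**Lemma 6.3.** *If $k\le2N$ and there is a $(k,b)$-routine, then there is a $(k,c)$-routine.*

*Proof.* Let $j$ be least with $2^{-sj}\le\frac12$. It suffices to construct a $(k,b')$-routine with $b'=\min(c,2^{(1-s)j}b)$, since finitely many repetitions then give the result.

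Given $z$ and $\epsilon$, run a chain with precision $\epsilon$ on the strings $zy$, $y\in\{0,1\}^j$. Stop as soon as the sum $p$ of the prices reaches $c\,h(z)$ or all these strings have been used, and return with price $p$. Each call has content and price at most $2c\,2^{-sj}h(z)\le c\,h(z)$. This gives (R1) and $b'h(z)\le p\le2c\,h(z)$. The requests have content at most $p$ by subadditivity.

Suppose that the composite call is not spoiled. If no call in the chain is spoiled, then the gain is at least $kp$ by Observation 6.1. Otherwise some $u\sqsupseteq z$ with $|u|<|z|+j$ is compressed at stage $t_1$. Then

$$\mu(V_{t_1}(z))\ge h(u)>\tfrac12h(z)=2N\cdot2c\,h(z)\ge kp.$$

□

Let $r$ be least with $2^{(1-s)r}c\ge2$, and let $\theta=2^{-sr}$. The following lemma is the central step. It increases $k$ by an amount that depends only on $s$ and $N$.

**Lemma 6.4.** *If $\frac12\le k\le N$ and there is a $(k,c)$-routine, then there is a $\big(k+\frac\theta8,\frac{c\theta}{8N}\big)$-routine.*

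*Proof.* Let $z$ and $\epsilon$ be given, and let $k'=k+\theta/8$. Let $D\in\mathbb N$ be least with $2^{-D}\cdot2c\,h(z)\le\epsilon$. Call the $2^D$ strings $x\in z\{0,1\}^D$ *branches*. Let $e$ be least such that $\sigma=h(x0^e)$ satisfies $2^D\sigma\le2c\,h(z)$. Then

$$c\,h(z)<2^D\sigma\le2c\,h(z),\qquad\sigma\le\epsilon.\tag{6.1}$$

The *slots* of a branch $x$ are the $2^r$ strings in $x0^e\{0,1\}^r$. Each has weight $\theta\sigma$. Let $\rho$ be the precision with $\theta\sigma/2<\rho\le\theta\sigma$.

A $\rho$-cell is *reserved* for $x$ at stage $t$ if it meets $V_t(x)$ and does not meet $O_t(x)$. A branch $x$ is *settled* at stage $t$ if at least one of the following holds.

(a) Some prefix of $x$, possibly $x$ itself, is compressed.

(b) Some cell is reserved for $x$.

(c) All slots of $x$ have been used.

A branch that is settled by (b) may later become unsettled.

The routine runs a chain of at most $2^{D+r}$ calls with precision $\rho$. At stage $t_0$, and whenever a call returns, it looks for an unsettled branch. If there is one, it makes the next call on an unused slot of that branch. Otherwise it returns, and we call this stage $t_1$. Let $P(x)$ be the sum of the prices of the calls on slots of $x$. The price returned is

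$$p=\sum_xp(x),\qquad p(x)=\min\Big(\sigma,\ P(x)+\frac{\theta\sigma}{8N}\Big).$$

The requests above a branch $x$ are covered by the single string $x0^e$, so they have content at most $\sigma$. On return they also have content at most $P(x)$. With (6.1), this gives (R1) and all of (R3) except the bound on the gain.

Assume, then, that the call returns and is not spoiled. We credit each branch $x$ with at least $k'p(x)$, and afterwards check that the credits add up to at most the gain.

First consider the branches that satisfy (a) at stage $t_1$, and group them by their shortest compressed prefix $u$. Since the call is not spoiled, $u\sqsupseteq z$. If $|u|=|z|+i$, then the group has $2^{D-i}$ branches, and by (6.1),

$$\mu(V_{t_1}(u))\ge h(u)\ge2^{-i}h(z)\ge2^{D-i}\cdot4N\sigma.$$

We divide $\mu(V_{t_1}(u))$ equally among the branches of the group. Each receives at least $4N\sigma\ge k'p(x)$.

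Now let $x$ be any other branch. Say that a call on a slot of $x$ is *counted* unless it is the last such call. No counted call is spoiled. Indeed, a spoiled call has a compressed string $u$ strictly between $x$ and its slot. Then $h(u)\ge\rho$, so $V(x)$ contains an entire $\rho$-cell from that stage on. This cell is reserved for $x$ forever, and no later call is made on a slot of $x$.

Credit $x$ with the gains of its counted calls. The last call has price at most $2c\theta\sigma$, so these gains total at least

$$k(P(x)-2c\theta\sigma)\ge kP(x)-\theta\sigma/4.$$

If some cell is reserved for $x$ at stage $t_1$, choose one such cell $R_x$ and add its measure $\rho$ to the credit. The credit is then at least

$$kP(x)+\frac{\theta\sigma}4\ \ge\ k\Big(P(x)+\frac{\theta\sigma}{8N}\Big)+\frac{\theta\sigma}8\ \ge\ k'p(x).$$

If no cell is reserved for $x$, then (c) holds, so $P(x)\ge2^rc\theta\sigma\ge2\sigma$. Since $k\ge\frac12$, the credit is then at least $2k\sigma-\theta\sigma/4\ge k'\sigma\ge k'p(x)$.

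It remains to compare the credits with the gain. The strings $u$ of the first case and the slots of the other branches are pairwise incomparable extensions of $z$. So the terms of the form $\mu(V(\cdot))$ in the credits total at most $\mu(V_{t_1}(z))$. It therefore suffices to show that the cells $R_x$ and the regions of the counted calls are pairwise disjoint subsets of the region $G$ of the composite call.

For the regions of the counted calls, this is Observation 6.1. Each $R_x$ meets $V_{t_1}(z)$ and misses $O_{t_1}(x)\supseteq O_{t_0}(z)$. Its measure $\rho$ lies between $\delta(|z|,\epsilon)$ and $\epsilon$, so $R_x\subseteq G$. For $x\ne y$, the cell $R_y$ meets $O_{t_1}(x)$ and the cell $R_x$ does not, so these two cells are disjoint.

Finally, suppose that $R_x$ meets the region of a counted call on a slot of $y$, and that this call returned at stage $t$. Its precision is at most $\rho$, so $R_x$ meets $V_t(y)$. Since $R_x$ misses $O_{t_1}(x)$, we must have $y=x$. But then $R_x$ was reserved for $x$ at every stage from $t$ through $t_1$, and no later call was made on a slot of $x$. This contradicts the assumption that the call is counted. □

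**Lemma 6.5.** *If $\mu(X(w,l))>0$, then for every $L$ there is a viable string that has a prefix $v$ with $2^{s|v|}\widehat{\mathbf m}(v)\ge L$.*

*Proof.* Start with Lemma 6.2, and apply Lemmas 6.4 and 6.3 alternately until $k\ge N$. This gives an $(N,\frac1{8N})$-routine, uniformly in $N$.

For $n\ge|w|$, the set $Z$ of viable strings of length $n$ satisfies

$$h(Z)\ge2^{(1-s)n-l}\mu(X(w,l)).$$

Fix $n$ with $h(Z)>16$. The finite set $Z$ does not depend on $N$. For each $N$, run a chain of calls of the above routine on all the elements of $Z$, and let $Q_N$ be the set of all requests issued. The sets $Q_N$ are uniformly c.e., and $h^*(Q_N)\le h(Z)/(4N)$ by (R1).

No prefix of a viable string is ever compressed, so none of these calls is spoiled. If they all returned, their gains would total at least $h(Z)/8>2$. This is impossible, because Observation 6.1 bounds the total by $2\mu(\mathbf C)=2$. So by (R2), every $Q_N$ contains a viable string.

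Now apply Lemma 3.3 with $A_k=Q_{2^k}$, and take $k$ so large that $\alpha2^{k-K(k)-l}\ge L$. □

**Theorem 6.6.** *For every computable $s\in(0,1)$ there is a sequence $S$ on which the constructive $s$-gale $\mathbf e^{(s)}$ succeeds and for which*

$$\lim_{n\to\infty}\,[\,Km(S[0..n-1])-sn\,]=\infty.$$

*Proof.* At most $2^{sn+l}$ strings $v$ of length $n$ satisfy $Km(v)\le sn+l$, because their programs determine disjoint cylinders. By the Borel–Cantelli lemma, for each $l$, almost every sequence lies in $X(w,l)$ for all its sufficiently long prefixes $w$. In particular, we can choose $w_0$ with $\mu(X(w_0,0))>0$.

Suppose that $w_l$ has been chosen with $\mu(X(w_l,l))>0$. By Lemma 6.5 there is an $x\sqsupseteq w_l$ such that $\mu(X(w_l,l)\cap\mathbf C_x)>0$ and $\mathbf e^{(s)}(v)\ge l$ for some $v\sqsubseteq x$. By the preceding paragraph and countable additivity, $x$ has a proper extension $w_{l+1}$ with

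$$\mu\big(X(w_l,l)\cap X(w_{l+1},l+1)\big)>0.$$

Let $S$ be the limit of the $w_l$. Then $\mathbf e^{(s)}$ succeeds on $S$. Since $w_{l+1}$ is a prefix of an element of $X(w_l,l)$, we have $Km(v)>s|v|+l$ whenever $w_l\sqsubseteq v\sqsubseteq w_{l+1}$. The limit follows. □

Since $Km\le K+O(1)$, the sequence of Theorem 6.6 fails (1.3). It satisfies (1.4) by Theorem 4.2. So the theorem contains the separation of weak from strong $s$-randomness due to Reimann and Stephan [17]. It also shows that the Levin–Schnorr characterization of randomness by $Km$ has no direct analog at any computable exponent $s\in(0,1)$.

The closest earlier result is the theorem of Gács [9], strengthened by Day [4], that $Km(v)-\log(1/\mathbf M(v))$ is unbounded. Reserved cells, the counting of cells that are only partly occupied, and the use of successively coarser precisions are all Gács's ideas. We have adapted them from the exposition in [18, Chapter 5]; see also [10] for background on these complexities.

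Those theorems do not by themselves give Theorem 6.6. Here the amount requested for a string is dictated by its length, the machine may answer by compressing a prefix or many extensions instead, and the outcomes must fit together along one sequence. The use of content in the sense of Hausdorff [11], the second term in the gain, and Lemma 6.3 are what deal with these points.

## References

[1] K. B. Athreya, J. M. Hitchcock, J. H. Lutz, and E. Mayordomo. Effective strong dimension in algorithmic information and computational complexity. *SIAM Journal on Computing* 37 (2007).

[2] C. S. Calude, L. Staiger, and S. A. Terwijn. On partial randomness. *Annals of Pure and Applied Logic* 138 (2006).

[3] T. M. Cover. Universal gambling schemes and the complexity measures of Kolmogorov and Chaitin. Technical Report 12, Department of Statistics, Stanford University, 1974.

[4] A. R. Day. Increasing the gap between descriptional complexity and algorithmic probability. *Transactions of the American Mathematical Society* 363 (2011).

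[5] R. G. Downey and D. R. Hirschfeldt. *Algorithmic Randomness and Complexity*. Springer, 2010.

[6] R. G. Downey, E. J. Griffiths, and G. LaForte. On Schnorr and computable randomness, martingales, and machines. *Mathematical Logic Quarterly* 50 (2004).

[7] S. A. Fenner. Gales and supergales are equivalent for defining constructive Hausdorff dimension. arXiv:cs/0208044, 2002.

[8] O. Frostman. *Potentiel d'équilibre et capacité des ensembles*. Thesis, Lund, 1935.

[9] P. Gács. On the relation between descriptional complexity and algorithmic probability. *Theoretical Computer Science* 22 (1983).

[10] P. Gács. Lecture notes on descriptional complexity and randomness. arXiv:2105.04704.

[11] F. Hausdorff. Dimension und äußeres Maß. *Mathematische Annalen* 79 (1919).

[12] K. Higuchi, W. M. P. Hudelson, S. G. Simpson, and K. Yokoyama. Propagation of partial randomness. *Annals of Pure and Applied Logic* 165 (2014). arXiv:1311.0724.

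[13] J. M. Hitchcock. Gales suffice for constructive dimension. *Information Processing Letters* 86 (2003). arXiv:cs/0208043.

[14] J. H. Lutz. The dimensions of individual strings and sequences. *Information and Computation* 187 (2003). arXiv:cs/0203017.

[15] E. Mayordomo. A Kolmogorov complexity characterization of constructive Hausdorff dimension. *Information Processing Letters* 84 (2002).

[16] J. Reimann. Effectively closed sets of measures and randomness. *Annals of Pure and Applied Logic* 156 (2008).

[17] J. Reimann and F. Stephan. On hierarchies of randomness tests. In *Mathematical Logic in Asia*. World Scientific, 2006.

[18] A. Shen, V. A. Uspensky, and N. Vereshchagin. *Kolmogorov Complexity and Algorithmic Randomness*. American Mathematical Society, 2017.

[19] L. Staiger. Exact constructive and computable dimensions. *Theory of Computing Systems* 61 (2017).

[20] K. Tadaki. A generalization of Chaitin's halting probability $\Omega$ and halting self-similar sets. *Hokkaido Mathematical Journal* 31 (2002).
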